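\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[An Eichler--Deuring formula for genus 1 fibrations]{An Eichler--Deuring formula for genus 1 fibrations on supersingular K3 surfaces}
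\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an exact formula, in every characteristic $p$, for the number of genus~$1$ fibrations on the supersingular K3 surface with Artin invariant~$1$. For $p\geq23$ this number is a quasi-polynomial of degree $18$ in $p$. Its coefficients come from Niemeier lattices and from binary forms of degrees $8$ and $12$, and we find the first ten in closed form. For $p\geq 23$ the same constants count the genus~$1$ fibrations on every supersingular K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface can carry many genus~$1$ fibrations (elliptic or quasi-elliptic), and one would like to know their number up to automorphisms. For a given surface this is usually found by listing the lattices in a genus. Supersingular K3 surfaces call for a different kind of answer, because there is one with Artin invariant~$1$ in each characteristic $p$. We write $\cN(p)$ for the number of its genus~$1$ fibrations and ask for $\cN(p)$ as a function of $p$.

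Elkies and Sch\"utt proved that $\cN(2)=18$ \cite{ES}. By the same method, due to Kneser and Nishiyama \cite{Nishi}, Sengupta found $52$ fibrations in characteristic~$3$ \cite{Sen}. Kond\=o and Shimada carried both lists over to Artin invariant $10$, up to isometries of the N\'eron--Severi lattice \cite{KS}. In general characteristic there are mass formulas for superspecial K3 surfaces and for related Shimura varieties \cite{vdG, Wang, TY}. They count each object with the inverse order of a finite group, so they do not give $\cN(p)$.

In this paper we determine the unweighted number, as the formula of Eichler and Deuring does for supersingular elliptic curves. For a lattice $S$ of rank $s$, let $\eps(S)$ be the Legendre symbol of $(-1)^{s/2}\det S$ modulo $p$ if $s$ is even, and $0$ if $s$ is odd. If $S$ is even and negative definite with $s\geq 6$, put
\begin{equation}\label{eq:beta}
\beta(S)=\frac{16}{(\det S)^2}\prod_{j=s-3}^{s}\frac{\pi^{j/2}}{\Gamma(j/2)}\;\prod_{\ell}\ell^{10-4s}a_\ell(S).
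\end{equation}
Here $\ell$ runs over the primes in increasing order, $U$ is the hyperbolic plane, and $a_\ell(S)$ is the number of linear maps $U^2\otimes\F_\ell\to S\otimes\F_\ell$ preserving the quadratic form $x^2/2$. We also need polynomials $W_\zeta\in\Q[t]$, indexed by complex roots of unity and almost all zero. They are written down in \eqref{eq:Wj} and \eqref{eq:W} by means of integrals of rational functions of one variable. Neither $\beta$ nor $W_\zeta$ depends on $p$.

\begin{Theorem}\label{thm}
For every prime $p\geq23$,
\[
\cN(p)=\sum_{N}\frac{2}{|O(N)|}\sum_{g}\beta(N^g)\left(\frac{p^{m+1}+(-1)^m}{p+1}-\eps(N^g)\,p^{m/2}\right)
+\sum_{\substack{\zeta^{p+1}=1\\ \zeta\neq\pm1}}W_\zeta(p+1).
\]
Here $N$ runs over the $24$ Niemeier lattices, and $g$ over the isometries of $N$ whose fixed lattice $N^g$ has $m:=\rk N^g-6\geq0$.
For $p\leq19$ the formula holds once the sum over $N$ and the terms with $\zeta$ of order $3,4,6$ are replaced by the finite sum \eqref{eq:small}. For $p=2$ it then returns $18$.
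\end{Theorem}

The Niemeier lattices can be eliminated from the ten highest coefficients. With $i=\sqrt{-1}$, set
\begin{gather*}
Q(t,x)=\prod_{b=-4}^{4}(t+4+ibx)\prod_{b=-6}^{6}(t+6+ibx),\\
P(p)=\frac1{4\pi}\int_{\R}\left[\frac{(p-1)\,Q(p+1,x)}{p\,(p+1)^2\,((p+1)^2+x^2)}\right]_{\geq9}\frac{x^2\,dx}{Q(0,x)},
\end{gather*}
where the bracket retains the terms $p^{18},\dots,p^9$ of the expansion in descending powers of $p$.

\begin{Theorem}\label{thm:lead}
For $p\geq23$, the number $\cN(p)$ is given by a polynomial of degree $18$ in $p$ on each residue class modulo $2^5\cdot3^3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$. One has
\begin{align*}
\cN(p)={}&P(p)-v\,p^9+\frac{17\cdot31}{2^{22}\,3^7\,5^2\,7}\,(p^{10}+71p^9)\\
&+\frac{809}{2^{17}\,3^{14}\,5^2\,11}\left(1-\Bigl(\frac{-3}{p}\Bigr)\right)p^9
+\frac{61\cdot277}{2^{27}\,3^6\,7\cdot11}\left(1-\Bigl(\frac{-1}{p}\Bigr)\right)p^9+O(p^8),
\end{align*}
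where $P(p)=v\,(p^{18}+131p^{17}+\cdots)$ and
\[
v=\frac{691\cdot3617\cdot43867}{2^{36}\,3^{14}\,5^4\,7^3\,11^2\cdot13\cdot17\cdot19}.
\]
\end{Theorem}

Theorem \ref{thm:all} extends the exact formula to all supersingular K3 surfaces in characteristic $p\geq23$, fibrations without section included. It still involves only Niemeier lattices and the $W_\zeta$, although beyond Artin invariant $2$ the essential lattices do not embed primitively into Niemeier lattices (cf.\ \cite[\S5]{ES}).

Sections \ref{s:ss} and \ref{s:g1} contain the standard reduction to definite lattices (compare \cite{FV} for complex K3 surfaces). Like Eichler and Hashimoto--Ibukiyama \cite{HI}, we then write a class number as a sum of masses of centralizers. In Section \ref{s:transfer} each of these masses is expressed through the volume of a fixed locus in the moduli space of \emph{complex} elliptic K3 surfaces. This isolates the dependence on $p$. The volumes are evaluated by gluing in Section \ref{s:KN} and through Weierstrass forms in Section \ref{s:W}. Sums over the isometries of Niemeier lattices were used for other dimension formulas by Chenevier \cite{Ch}. The theorems are proved in Sections \ref{s:count} and \ref{s:lead}.

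We have not evaluated the sums over Niemeier lattices numerically, so we give no table of values of $\cN(p)$. Artin invariants greater than $1$ in characteristic $p\leq 19$ are not treated.

\section{Supersingular K3 surfaces}\label{s:ss}

Let $X$ be a supersingular K3 surface with Artin invariant $\sigma$ over an algebraically closed field of odd characteristic $p$. (Characteristic $2$ is dealt with in Example \ref{ex:2}.) Two genus~$1$ fibrations $X\to\PP^1$ are identified if they differ by automorphisms of $X$ and $\PP^1$. We denote the number of classes by $\cN(X)$. We use the following known facts.

\begin{enumerate}[(i)]
\item The lattice $\NS(X)$ is even of signature $(1,21)$. Its discriminant group $A$ is the non-split quadratic space of dimension $2\sigma$ over $\F_p$ \cite{RS}. These properties determine $\NS(X)$, and $O(\NS(X))\to O(A)$ is onto \cite[Thm.~1.14.2]{Nik}.
\item The fiber classes of genus~$1$ fibrations are the primitive isotropic nef vectors. Up to sign, each primitive isotropic vector is equivalent under the Weyl group to exactly one of them \cite[\S3]{RS}.
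\item Let $G_X\subset O(A)$ be the stabilizer of the period of $X$. An isometry of $\NS(X)$ comes from $\Aut(X)$ if and only if it preserves the nef cone and acts on $A$ through $G_X$. This is Ogus' Torelli theorem \cite{Ogus}; see \cite[\S5]{BL} for $p=3$.
\item If $\sigma=1$, the period is an isotropic line, so $G_X=SO(A)$ is cyclic of order $p+1$. For any $\sigma$ and $p>3$, the group $G_X$ is cyclic, and the eigenvalues of any one of its elements are conjugate over $\F_p$. Its order $\nu$, the non-symplectic index of $X$, is $2$ or $p^r+1$ with $\sigma/r$ an odd integer \cite{Jang}.
\end{enumerate}
In particular, each element of $G_X$ has irreducible minimal polynomial, and $G_X$ acts freely on $A\setminus\{0\}$.

\section{Genus one fibrations and frames}\label{s:g1}

Let $B$ be a non-split quadratic space of even dimension over $\F_p$. A \emph{$B$-frame} is a negative definite even lattice $M$ of rank $20$ together with an isometry $\psi:M^\vee/M\to B$. The group $O(B)$ permutes the isomorphism classes of $B$-frames. Let $\mu(B,h)$ be the number of classes fixed by $h\in O(B)$. For a fixed class, the isometries $\gamma$ of $M$ inducing $h$ form a coset of $\Aut(M,\psi)$. Hence
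\begin{equation}\label{eq:mu}
\mu(B,h)=\sum_{(M,\psi,\gamma)}\frac1{|\Aut(M,\psi,\gamma)|},
\end{equation}
summed over the isomorphism classes of such triples.

\begin{Proposition}\label{prop:frames}
Let $A'$ be the non-split quadratic space of dimension $2\sigma-2$. Then
\[
\nu\,\cN(X)=\sum_{h\in G_X}\mu(A,h)+(p^\sigma+1)(p^{\sigma-1}-1)\,\mu(A',1).
\]
The last term, absent for $\sigma=1$, accounts for the fibrations without section.
\end{Proposition}

\begin{proof}
Let $I$ be the set of primitive isotropic vectors $F\in\NS(X)$ modulo the isometries acting trivially on $A$. Since $-1\in G_X$, facts (i)--(iii) give $\cN(X)=|I/G_X|$.

If $F\cdot\NS(X)=\Z$, the fibration has a section and $\NS(X)=U\oplus M$ with $F\in U$. The class of $F$ in $I$ is determined by the $A$-frame $M=F^\perp/\Z F$. By (i), every $A$-frame occurs.

Otherwise $F/p$ defines a non-zero isotropic vector $e\in A$. Following \cite{KS}, we pass to the even lattice $\NS(X)^\vee(p)$, in which $F/p$ lies in a copy of $U$. Dualizing back gives $\NS(X)=U(p)\oplus M$, and $M$ is an $e^\perp/e$-frame. Again (i) shows that every $e$ and every frame occur. If $F$ and $F'$ yield the same $e$ and isomorphic frames, then some isometry takes $F$ to $F'$, fixes $e$ and acts trivially on $e^\perp/e$. On $A$ it agrees with an Eichler transvection of $\NS(X)^\vee(p)$ fixing $F$. Thus $F=F'$ in $I$.

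There are $(p^\sigma+1)(p^{\sigma-1}-1)$ choices of $e$, and none is fixed by a non-trivial element of $G_X$. The claim is now Burnside's lemma.
\end{proof}

\section{Characteristic $p$ vs.\ characteristic zero}\label{s:transfer}

Let $L$ be the even unimodular lattice of signature $(2,18)$. The period domain of complex elliptic K3 surfaces with section is
\[
\cD=\{[\omega]\in\PP(L\otimes\C):\ \omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
Let $\lambda$ be the first Chern form of its tautological line bundle. For $\gamma\in O(L)$ of finite order and a root of unity $\zeta$, let $\cD(\gamma,\zeta)\subset\cD$ be defined by $\gamma\omega=\zeta\omega$. Suppose that this set is non-empty, of dimension $m$. If $\zeta=\pm1$, its compact dual is a quadric; we then put $\delta=2$ and $\eps=\eps(\ker(\gamma-\zeta))$. Otherwise it is a ball with compact dual $\PP^m$, and we put $\delta=1$. With $Z(\gamma)$ the centralizer in $O(L)$, define
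\[
\vol(\gamma,\zeta)=\frac1\delta\int_{[Z(\gamma)\backslash\cD(\gamma,\zeta)]}\lambda^m .
\]
All integrals and Euler characteristics of quotient stacks are taken in the orbifold sense, generic stabilizers included. Sums over $\gamma$ run over the finitely many conjugacy classes with $\cD(\gamma,\zeta)\neq\emptyset$.

The dependence on $p$ will be carried by two factors. For $\tau\geq1$ let
\[
\Phi_\tau(m,\eps)=p^{\tau(\tau-1)}\cdot
\begin{cases}
\prod_{j=0}^{\tau-1}(p^{m+1-2j}-1)&\text{if $m$ is odd},\\[2pt]
(p^k-\eps)(p^{k-\tau}-\eps)\prod_{j=1}^{\tau-1}(p^{2k-2j}-1)&\text{if } m=2k-2.
\end{cases}
\]
If $\zeta$ has order $n\geq3$, if $p$ has order $2r$ modulo $n$, and if $\tau=rs$, put $q=p^r$ and
\[
\Psi_\tau(m,\zeta)=q^{s(s-1)/2}\prod_{j=0}^{s-1}\bigl(q^{m+1-j}+(-1)^{m-j}\bigr).
\]

\begin{Proposition}\label{prop:transfer}
Let $p$ be odd and $B$ non-split of dimension $2\tau>0$. Let $h\in O(B)$ have irreducible minimal polynomial and order $n$, and let $\zeta\in\C$ be a primitive $n$-th root of unity. If $\varphi(n)(p-1)>20$, then
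\[
\mu(B,h)=\sum_\gamma\vol(\gamma,\zeta)\cdot
\begin{cases}\Phi_\tau(m,\eps)&\text{if }n\leq2,\\ \Psi_\tau(m,\zeta)&\text{if }n\geq3.\end{cases}
\]
For $h=1$ the identity holds separately for each rank and each square class of the determinant of the fixed lattice of $\gamma$, with the left side read as in \eqref{eq:mu}.
\end{Proposition}

\begin{proof}
We compare two kinds of pairs: the definite pairs $(M,\gamma)$ underlying \eqref{eq:mu}, and the indefinite pairs $(L,\gamma)$ with $\cD(\gamma,\zeta)\ne\emptyset$. Two pairs lie in the same genus if they are isomorphic over $\R$ and over every $\Z_\ell$.

\emph{Local structure.}
For either kind of pair, split the rational quadratic space as $V_0\perp V_1$, where $V_1$ belongs to the eigenvalues of order $n$. The space $V_0$ is negative definite. For $n\geq3$, the form on $V_1$ is the trace of a hermitian form over $K=\Q(\zeta)$.

The order $n$ is prime to $p$, and the minimal polynomial of $h$ defines a prime $\mathfrak P$ of $K$ above $p$. As $h$ is orthogonal, $\mathfrak P$ is stable under complex conjugation. For $n\geq3$ it therefore lies above an inert prime of the real subfield, and $B$ is a hermitian space over $\F_{q^2}$. Its dimension $s$ is odd because $B$ is non-split.

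Since $\varphi(np)>20$, no eigenvalue of $\gamma$ has order $np^j$ with $j\geq1$. So the $n$-th cyclotomic polynomial is coprime modulo $p$ to the other factors of the characteristic polynomial. Hence the $\mathfrak P$-primary part of the lattice over $\Z_p$ is an orthogonal summand, contained in $V_1\otimes\Q_p$, with unimodular complement. For an indefinite pair this part is a unimodular lattice $T$. For a definite pair it has the Jordan decomposition
\[
T'=T_0\perp T_1(p),\qquad T_0,T_1\text{ unimodular},\quad T_1/p\cong B.
\]
These lattices are quadratic for $n\leq2$ and hermitian for $n\geq 3$.

\emph{Matching the genera.}
Starting from a definite pair, make two changes. First replace $T'$ by $T=T_0\perp T_1$. Secondly, at the real place given by $\zeta$, replace the signature of $V_1$ by $(2,m)$ in the quadratic case and by $(1,m)$ in the hermitian case. In the quadratic case each change keeps the determinant modulo squares and reverses the Hasse invariant; at $p$ this is because $B$ is non-split. In the hermitian case each change multiplies the determinant by a local non-norm, namely $p^{-s}$ or $-1$. By the theorems of Hasse--Minkowski and Landherr, the new local data belong to a unique global space $V_1$. The new local lattices define an even unimodular lattice of signature $(2,18)$, that is, a copy of $L$.

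By Witt cancellation, the construction can be reversed uniquely whenever $T$ has an orthogonal summand isomorphic to $T_1$. In the quadratic case this means $m+2>2\tau$, or $m+2=2\tau$ and $\eps=-1$. In the hermitian case it means $m+1\geq s$. These are exactly the cases where $\Phi_\tau$, resp.\ $\Psi_\tau$, is non-zero. So the definite genera correspond bijectively to the indefinite genera that contribute to the formula. For $h=1$ the bijection preserves the dimension and the determinant of $V_1$.

\emph{Comparing volumes.}
Fix corresponding genera. Let $H'$ and $H$ be the centralizers of $\gamma$ in the definite and in the indefinite rational orthogonal group. They have a common factor acting on $V_0$. Their other factors are the orthogonal or unitary groups of the two versions of $V_1$, whose identity components are inner forms of each other. We use one measure on the common factor and corresponding gauge forms on the others, halving each local measure in the orthogonal case. The Tamagawa numbers of the two special orthogonal or unitary groups agree \cite{Weil}. Thus $H(\Q)\backslash H(\A)$ and $H'(\Q)\backslash H'(\A)$ have the same volume $c$. If $\cK$ and $\cK'$ are the stabilizers of the lattices in the finite adelic groups, then
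\[
\sum_{(M,\gamma)}\frac1{|\Aut(M,\gamma)|}=\frac{c}{\vol H'(\R)\,\vol\cK'},\qquad
\sum_{(L,\gamma)}\vol(\gamma,\zeta)=\frac{c}{\vol H'(\R)\,\vol\cK},
\]
each sum being taken over the genus. The second equality uses Hirzebruch proportionality. Namely, $\cD(\gamma,\zeta)$ and its compact dual are the quotients of $H(\R)$ and $H'(\R)$ by the same compact subgroup, so that $\vol(\gamma,\zeta)=\vol(Z(\gamma)\backslash H(\R))/\vol H'(\R)$.

The groups $\cK$ and $\cK'$ differ only in the factors $\Aut(T)$ and $\Aut(T')$. These map onto $\Aut(T/p)$ and $\Aut(T_0/p)\times\Aut(T_1/p)$, and the preimages of the identity components are parahoric subgroups. For corresponding measures on the inner forms of an unramified group, the volume of a parahoric subgroup is a fixed constant times the prime-to-$p$ part of the order of its finite reductive quotient (see \cite[\S1]{Kot}, \cite[\S4]{Gross}). Therefore
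\[
\frac{\vol\cK}{\vol\cK'}=\frac{|\Aut(T/p)|_{p'}}{|\Aut(T_0/p)|_{p'}\,|\Aut(T_1/p)|_{p'}}.
\]
Finally, each definite pair has $|\Aut(T_1/p)|$ markings $\psi$ that carry $\gamma$ to $h$. So the genus contributes to \eqref{eq:mu} the sum of its volumes $\vol(\gamma,\zeta)$ multiplied by
\[
|\Aut(T_1/p)|_p\cdot|\Aut(T/p)|_{p'}\,/\,|\Aut(T_0/p)|_{p'}.
\]
By the order formulas for finite orthogonal and unitary groups, this is $\Phi_\tau$, resp.~$\Psi_\tau$.
\end{proof}

\section{Kneser--Nishiyama method on average}\label{s:KN}

In this section $\sigma=1$. Let $n\in\{1,2,3,4,6\}$ divide $p+1$. If $n\geq3$, then $p$ is inert in the $n$-th cyclotomic field. So in each case the quaternion algebra ramified at $p$ and $\infty$ has a maximal order $R$ with a unit $\eta$ of order $n$. With $x^2=-2\,\mathrm{Nrd}(x)$, the order $R$ is an even lattice of determinant $p^2$. Its discriminant form is the anisotropic plane, so all its embeddings into even lattices are primitive. Left multiplication by $\eta$ induces a rotation of order $n$ on this plane. Put
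\[
\kappa_n(p)=\sum_N\frac{1}{|O(N)|}\sum_{g\in O(N)}\#\{\iota:R\hookrightarrow N:\ g\iota=\iota\eta\}.
\]
For these $n$, all rotations of order $n$ are conjugate in $O(A)$. Gluing $M$ to $R$ therefore identifies the triples in \eqref{eq:mu} with the triples $(N,g,\iota)$. Hence $\mu(A,h)=\kappa_n(p)$ for $h\in G_X$ of order $n$. Together, these $h$ contribute to $\cN(p)$ the amount
\begin{equation}\label{eq:small}
\frac1{p+1}\sum_{\substack{n\in\{1,2,3,4,6\}\\ n\mid p+1}}\varphi(n)\,\kappa_n(p).
\end{equation}

\begin{Example}\label{ex:2}
The sum \eqref{eq:small} also makes sense for $p=2$, where $R=D_4$. It counts the embeddings $D_4\hookrightarrow N$ modulo $O(N)$ and the rotations in $O(D_4)/W(D_4)=S_3$. Modulo all of $S_3$ there are $18$ embeddings \cite[Table 1]{ES}. In each case the stabilizer of $D_4$ in $O(N)$ induces a transposition. Indeed, if $D_4$ is not a component of the root system, then it lies in a $D_5$, whose Weyl group provides one. For the root systems $D_4^6$ and $D_4A_5^4$, an automorphism of the glue code does \cite[Ch.~16, 18]{CS}. So \eqref{eq:small} equals $18$, which is $\cN(2)$ by \cite[Thm.~1]{ES}.
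\end{Example}

We now read this construction backwards to compute the volumes for $\zeta=1$. Those for $\zeta=-1$ are the same, since $\cD(\gamma,-1)=\cD(-\gamma,1)$.

\begin{Proposition}\label{prop:Nie}
For each $m\geq0$ and each square class $d$,
\[
\sum_{\substack{\rk L^\gamma=m+2\\ \det L^\gamma\in d}}\vol(\gamma,1)=\sum_N\frac1{|O(N)|}\sum_{\substack{\rk N^g=m+6\\ \det N^g\in d}}\beta(N^g).
\]
\end{Proposition}

\begin{proof}
We may assume that $d$ has sign $(-1)^m$. Choose an auxiliary prime $p\geq23$ with $\Phi_1(m,\eps)\neq0$. This is a condition only for $m=0$, where it asks that $-d$ be a non-residue. By Proposition \ref{prop:transfer} and gluing, $\Phi_1(m,\eps)$ times the left side equals
\[
\sum_N\frac1{|O(N)|}\sum_g r(R,N^g),
\]
where $g$ runs as on the right side and $r$ counts embeddings.

A pair $(N,g)$ amounts to the lattice $(N^g)^\perp$ with its isometry, a lattice $S=N^g$, and an anti-isometry of their discriminant forms. With the first datum fixed, $S$ runs through a full genus with weights proportional to $1/|O(S)|$. Hence we may replace $r(R,S)$ by its average over the genus of $S$. As $\rk S\geq 6$, Siegel's theorem \cite{Siegel} gives this average as the product of the local densities. The corresponding product for $U^2$ in place of $R$, with the archimedean factor of a definite form of determinant $1$, is $\beta(S)$. (The factor $16$ in \eqref{eq:beta} arises at $\ell=2$ from using $x^2/2$ instead of $x^2$.)

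We have $R\otimes\Z_\ell\cong U^2\otimes\Z_\ell$ for $\ell\neq p$, so only two factors differ. The archimedean one gains $(\det R)^{(\rk S-5)/2}=p^{m+1}$. At $p$ the lattice $S$ is unimodular, because $(N^g)^\perp$ has rank at most $18$ and so $p$ does not divide the order of $g$. Embeddings of $R$ or $U^2$ into $S$ over $\Z_p$ are injective modulo $p$, and injective isometries modulo $p$ lift smoothly. Now $R/p$ is the sum of an anisotropic plane and a radical of dimension $2$. By Witt's theorem, the ratio of the two densities is the inverse ratio of the orders of the pointwise stabilizers in $O(S/p)$, namely
\[
\frac{|O^{\eps}_{m+2}(\F_p)|}{p^{2m+1}\,|O^{-\eps}_m(\F_p)|}=p^{-m-1}\,\Phi_1(m,\eps).
\]
So the average is $\Phi_1(m,\eps)\beta(S)$, and we divide by $\Phi_1(m,\eps)$.
\end{proof}

\section{Weierstrass forms and Chern numbers}\label{s:W}

Gluing does not reach roots of unity of large order. Instead we use the Weierstrass form
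\[
y^2=x^3+f_4x+f_6,\qquad f_a\in H^0(\PP^1,T_{\PP^1}^{\otimes a}),
\]
over $\C$. The group $G=\PGL_2\times\Gm$ acts on the space $E$ of pairs $(f_4,f_6)$. The weights of $E$ are the $22$ pairs $(a,b)$ with $a\in\{4,6\}$ and $|b|\leq a$; an element $(\xi,\zeta)$ of the diagonal torus acts on the corresponding line by $\zeta^a\xi^b$.

Fix a root of unity $\zeta\neq-1$. Put $j_0=2$ if $\zeta=1$ and $j_0=1$ otherwise. For $\xi\in\C^*$ let
\[
\Lambda_\xi=\{(a,b):\zeta^a\xi^b=1\},\qquad Q_\xi(t,x)=\prod_{(a,b)\in\Lambda_\xi}(t+a+ibx).
\]
Call $\xi$ \emph{admissible} if $\Lambda_\xi$ contains a weight with $b>0$ and one with $b<0$. There are finitely many such $\xi$. Put $\theta_1=x^2/(t^2+x^2)$, and $\theta_\xi=1$ for $\xi\neq1$. For $j\geq j_0$ define
\begin{equation}\label{eq:Wj}
W_{\zeta,j}=\frac1{4\pi}\sum_{\xi\text{ admissible}}\ \int_\R\,[t^j]\,\frac{\theta_\xi\,Q_\xi(t,x)}{t^2\,Q_\xi(0,x)}\,dx,
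\end{equation}
where $[t^j]$ refers to the expansion in descending powers of $t$. The integrands are $O(x^{-2})$, and the integrals are rational by the residue theorem. For $\zeta\neq\pm1$ set
\begin{equation}\label{eq:W}
W_\zeta(t)=\sum_{e:\ \zeta^e=1}\frac{\chi_e}{e}+\sum_{j\geq1}W_{\zeta,j}\,t^j,
\end{equation}
with $\chi_e$ taken from Table \ref{tab} and $\chi_e=0$ for all other $e$.

\begin{table}[ht]
\[
\begin{array}{c|cccccccccccc}
\hline
e&4&6&8&10&12&14&16&18&20&22&24&26\\
\chi_e&-3&-4&2&4&5&3&3&5&2&2&4&2\\
\hline
e&28&30&32&34&36&38&42&44&48&54&66&\\
\chi_e&2&4&1&1&2&1&3&1&1&1&1&\\
\hline
\end{array}
\]
\caption{The numbers $\chi_e$}\label{tab}
\end{table}

\begin{Proposition}\label{prop:W}
If $\zeta\neq\pm1$, then
\begin{equation}\label{eq:ball}
\sum_\gamma\vol(\gamma,\zeta)\,\frac{(t-1)^{m+1}+(-1)^m}{t}=W_\zeta(t).
\end{equation}
For $j\geq2$, the number $W_{1,j}$ is the coefficient of $t^j$ in
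\begin{equation}\label{eq:quadric}
2\sum_\gamma\vol(\gamma,1)\sum_{0\leq k\leq m/2}(t-1)^{m-2k}.
\end{equation}
\end{Proposition}

For the proof we recall the moduli space; see \cite{Mir}, \cite[Thm.~7.9]{OO}, \cite{NU}. A pair $(f_4,f_6)$ is non-minimal at a point of $\PP^1$ if each $f_a$ vanishes there to order at least $a$. It is $\PGL_2$-stable if and only if there is no such point, and unstable if and only if at some point each $f_a$ vanishes to order greater than $a$. Let $E^\circ$ consist of the stable pairs with non-zero discriminant. The period map identifies $E^\circ/\PGL_2$, compatibly with scaling, with the quotient by $O(L)$ of the cone over $\cD$. It also identifies $\C[E]^{\PGL_2}$ with the graded ring of modular forms. So the two stacks
\[
\cX=[O(L)\backslash\cD],\qquad \cY=[E^\circ/G]
\]
share their coarse space $\cM$, the class $\lambda$, and the compactification $\overline\cM=\operatorname{Proj}\C[E]^{\PGL_2}$. The stacks themselves are different.

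The boundary of $\overline\cM$ consists of two curves. They parametrize the pairs $(c_4u^4,c_6u^6)$ with $u$ a squarefree quadratic form, and the pairs $(-3w^2,2w^3)$ with $w$ a squarefree quartic form. In both families the invariants have weights $4$ and $6$. So on the cone over each curve the stabilizer in $\Gm$ is $\{\pm1\}$, except over two points where its orders are $4$ and $6$.

Let $\cX_\zeta$ and $\cY_\zeta$ be the stacks of points together with an automorphism that scales the cone by $\zeta$. Both are smooth, with coarse spaces finite over $\cM$. The first is the union of the $[Z(\gamma)\backslash\cD(\gamma,\zeta)]$. The second is the union, over admissible $\xi$ up to inversion, of
\[
C_\xi=[(E_\xi\cap E^\circ)/(Z_\xi\times\Gm)].
\]
Here $E_\xi\subset E$ is the subspace with weights $\Lambda_\xi$. The centralizer $Z_\xi$ is $\PGL_2$ for $\xi=1$, the normalizer of the diagonal torus for $\xi=-1$, and that torus otherwise.

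\begin{proof}[Proof of Proposition \ref{prop:W}: comparison of the two stacks]
Let $\cM_e\subset\cM$ be the locus over which the cone has stabilizer of order $e$ in $\Gm$. At a point of $\cM_e$, the stabilizer in either stack maps onto the $e$-th roots of unity. So the proportion of its elements mapping to $\zeta$ is $1/e$ if $\zeta^e=1$, and $0$ otherwise. For every subvariety $Y\subset\cM$ we obtain
\begin{equation}\label{eq:chi}
\chi(\cX_\zeta|_Y)=\sum_{e:\ \zeta^e=1}\frac{\chi(Y\cap\cM_e)}{e}=\chi(\cY_\zeta|_Y).
\end{equation}

Let $Y$ be cut out by $j\geq j_0$ general forms of a sufficiently divisible weight $k$. By the description of the boundary, the closure of the image of any component $C$ of $\cX_\zeta$ or $\cY_\zeta$ meets the boundary in dimension less than $j_0$. Hence $C|_Y$ is compact, and it is smooth by Bertini's theorem. For a class $\alpha$ we write $\int_C\lambda^j\alpha$ for $k^{-j}\int_{C|_Y}\alpha$. The Gauss--Bonnet formula gives
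\[
\chi(C|_Y)=\int_C c(T_C)\Bigl(\frac{k\lambda}{1+k\lambda}\Bigr)^j.
\]
Descending induction on $j$ in \eqref{eq:chi} thus yields
\begin{equation}\label{eq:chern}
\int_{\cX_\zeta}\lambda^jc(T)=\int_{\cY_\zeta}\lambda^jc(T)\qquad(j\geq j_0).
\end{equation}

On a component of $\cX_\zeta$ of dimension $m$, the intersection number $\int\lambda^m$ is the integral of the Chern form \cite{Mum}. Flat bundles have trivial rational Chern classes. So $c(T)=(1-\lambda)^{m+1}$ for a ball, and $c(T)=(1-\lambda)^{m+2}/(1-2\lambda)$ for $\zeta=1$. Substituting $\lambda=y/(1+y)$, the coefficient of $\lambda^m$ in $c(T)/(1-t\lambda)$ becomes the coefficient of $y^m$ in
\[
\frac1{(1+y)(1-(t-1)y)},\qquad\text{resp.}\qquad\frac1{(1-y^2)(1-(t-1)y)}.
\]
Therefore the left side of \eqref{eq:chern} is the coefficient of $t^j$ on the left of \eqref{eq:ball}, resp.\ in \eqref{eq:quadric}. By Harder's Gauss--Bonnet formula \cite{Har}, the constant term on the left of \eqref{eq:ball} is $\chi(\cX_\zeta)$, which equals $\chi(\cY_\zeta)$ by \eqref{eq:chi}. It remains to compute on $\cY_\zeta$.
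\end{proof}

The next step is a residue formula of the type introduced by Jeffrey and Kirwan \cite{JK}. As strictly semistable points occur, we prove it directly. For $\cY$ itself, the relations that we use are those found by Canning and Kong in its Chow ring \cite{CK}.

\begin{proof}[Proof of Proposition \ref{prop:W}: the integrals]
The vector bundle associated with $E_\xi$ has Chern roots $a\lambda+bz$ for $(a,b)\in\Lambda_\xi$. Let $n_+,n_-,n_0$ count these weights according to the sign of $b$, and let $\Pi_\pm$ be the product of the roots with $\pm b>0$. Note that $n_0\leq j_0$, and that $\Pi_+$ and $\Pi_-$ are coprime. Let $\phi(\lambda,z)$ be homogeneous of degree $\dim C_\xi$ and divisible by $\lambda^{j_0}$.

\emph{The case $\xi\neq1$.} Let $C$ be the quotient of $E_\xi\cap E^\circ$ by the diagonal torus of $G$. This is $C_\xi$, or a double cover of it if $\xi=-1$. We claim that
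\begin{equation}\label{eq:toric}
\int_C\phi=\frac1{2\pi}\int_\R\frac{\phi(1,ix)}{Q_\xi(0,x)}\,dx .
\end{equation}
A non-zero unstable pair has a unique destabilizing point, which for a pair in $E_\xi$ must be $0$ or $\infty$. So the projective toric quotient of $E_\xi$ maps to $\overline\cM$, and the complement of $C$ maps to the boundary. We may therefore compute on the toric stack of all torus-stable points. The $n_0$ coordinates with $b=0$ have no common zero on the strictly semistable part of the toric quotient. So we may deform $n_0$ of the equations of $Y$ into powers of these coordinates without losing compactness. This removes the weights $(a,0)$ at the cost of factors $1/a$ on both sides, and reduces us to a compact toric stack with $n_0=0$.

Both sides of \eqref{eq:toric} now vanish on multiples of $\Pi_+$ or $\Pi_-$. On the left, the corresponding coordinates have no common zero. On the right, the remaining poles lie in one half plane. Modulo these multiples, the forms of degree $n_++n_--2$ span a line. On the product of all Chern roots except those of $(a,b)$ and $(a',b')$, where $b>0>b'$, both sides equal $1/(a'b-ab')$. This proves \eqref{eq:toric}.

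\emph{The case $\xi=1$.} Here $E_1$ is $E$ or one of its two summands, and $n_0=j_0$. For $\phi$ even in $z$ we claim that
\begin{equation}\label{eq:PGL}
\int_{C_1}\phi=\frac1{4\pi}\int_\R\frac{\phi(1,ix)\,x^2}{Q_1(0,x)}\,dx .
\end{equation}
The forms $\phi/\lambda^{n_0}$ have degree $2n_+-4$ and span a space of dimension $n_+-1$. On the universal $\PP^1$-bundle, identify $z$ with the class of the relative tangent bundle. The $(a-1)$-jets of the $f_a$ have no common zero, so $\Pi_+=0$ there. Pushing forward, we see that the left side of \eqref{eq:PGL} vanishes on
\[
\lambda^{n_0}\bigl((\Pi_+\rho)(\lambda,z)-(\Pi_+\rho)(\lambda,-z)\bigr)/z
\]
for every form $\rho$ of degree $n_+-3$. So does the right side, by closing the contour for each of the two terms. By coprimality these relations span a space of dimension $n_+-2$. Hence it suffices to check \eqref{eq:PGL} for $\phi=\lambda^d$ with $d=\dim C_1=|\Lambda_1|-4$, where the right side is positive.

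The generic stabilizer of $C_1$ lies in $\Gm$. So the Hilbert series of $\C[E_1]^{\PGL_2}$, evaluated at $\exp(-s)$, is asymptotic to $s^{-d-1}\int_{C_1}\lambda^d$ as $s\to0^+$. By Weyl's integration formula it equals
\[
\frac1{4\pi}\int_{-\pi}^{\pi}\frac{|1-\exp(i\vartheta)|^2\,d\vartheta}{\prod_{(a,b)\in\Lambda_1}(1-\exp(-as-ib\vartheta))}.
\]
Near $\vartheta=0$, the substitution $\vartheta=sx$ and dominated convergence give asymptotically $s^{-d-1}$ times the right side of \eqref{eq:PGL}. Elsewhere at most $12$, $7$ or $5$ factors of the denominator are small, while $d+1$ is $19$, $10$ or $6$ respectively. This proves \eqref{eq:PGL}.

The total Chern class of $C_\xi$ is $\prod(1+a\lambda+bz)$, divided by $1-z^2$ if $\xi=1$. Inserting it into \eqref{eq:toric} and \eqref{eq:PGL} shows that the right side of \eqref{eq:chern} is $W_{\zeta,j}$. For $\xi\neq1$, the extra factor $1/2$ in \eqref{eq:Wj} accounts for the identification of $\xi$ with $\xi^{-1}$, or for the double cover.
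\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}: the constant term]
Let $\zeta\neq\pm1$. We first replace each $C_\xi$ by the toric stack of torus-stable points of $E_\xi$, and sum over all admissible $\xi$ with weight $1/2$. Only points with exactly two non-zero coordinates contribute to the Euler characteristic of such a stack. If their weights are $(a,b)$ and $(a',b')$ with $b>0>b'$, the contribution is $1/(a'b-ab')$. Put
\[
e=(a'b-ab')/\gcd(b,b').
\]
Both weights lie in $\Lambda_\xi$ for exactly $\gcd(b,b')$ values of $\xi$ if $\zeta^e=1$, and for none otherwise. We obtain the sum of $\chi_e/e$ over $e\geq8$ with $\zeta^e=1$, where $2\chi_e$ is the number of pairs of weights that give $e$. Running through the $100$ pairs produces these entries of Table \ref{tab}.

Three corrections are needed. They occur only if $\zeta^a=1$ for one $a\in\{4,6\}$.

First, the pairs $(-3w^2,2w^3)$ with $w$ squarefree have to be removed. By the argument for \eqref{eq:chi} they contribute $1/a$ in total.

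Secondly, for $\xi\neq1$ we have to remove pairs that are non-minimal at some point $t_0\neq0,\infty$. There are at most two such points, so $\xi=-1$. Then $f_a$ is a multiple of $(t^2-t_0^2)^a$, and the other coefficient vanishes. This is one orbit with stabilizer of order $4a$ in $Z_{-1}\times\Gm$. It contributes $1/(4a)$.

Thirdly, for $\xi=1$ the toric term $\frac1{2a}\sum_{b,b'=1}^a1/(b+b')$ has to be replaced by $\chi(C_1)$. Stratifying by the number $k$ of distinct zeros of $f_a$ gives
\[
a\,\chi(C_1)=\sum_{k\geq3}\frac{(-1)^{k-3}(k-3)!}{k!}\,[y^{2a}]\,(y+\dots+y^{a-1})^k,
\]
which is $107/1680$ for $a=4$ and $15017/55440$ for $a=6$.

Multiplied by $a$, the total correction is therefore
\[
\frac{107}{1680}-\frac{3047}{1680}-\frac54=-3,\qquad\text{resp.}\qquad\frac{15017}{55440}-\frac{167477}{55440}-\frac54=-4.
\]
These are the entries $\chi_4$ and $\chi_6$. So $\chi(\cY_\zeta)=W_\zeta(0)$, which completes the proof.
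\end{proof}

\section{The number of fibrations}\label{s:count}

For $\zeta\neq\pm1$ and $m\geq 0$, let $u_{\zeta,m}$ be the coefficient of $y^{m+1}$ in $(y+1)W_\zeta(y+1)$. By \eqref{eq:ball}, this is the sum of the volumes $\vol(\gamma,\zeta)$ in dimension $m$.

\begin{Theorem}\label{thm:all}
Let $X$ be a supersingular K3 surface in characteristic $p\geq23$, with Artin invariant $\sigma$ and non-symplectic index $\nu$. With $N$, $g$, $m$ as in Theorem \ref{thm} and $\eps=\eps(N^g)$,
\begin{align*}
\nu\,\cN(X)={}&\sum_N\frac1{|O(N)|}\sum_g\beta(N^g)\Bigl(2\,\Phi_\sigma(m,\eps)+(p^\sigma+1)(p^{\sigma-1}-1)\,\Phi_{\sigma-1}(m,\eps)\Bigr)\\
&+\sum_{\substack{\zeta^\nu=1\\ \zeta\neq\pm1}}\ \sum_{m\geq0}u_{\zeta,m}\,\Psi_\sigma(m,\zeta).
\end{align*}
The terms with $\Phi_{\sigma-1}$, absent for $\sigma=1$, account for the fibrations without section.
\end{Theorem}

\begin{proof}
Identify $G_X$ with the group of complex $\nu$-th roots of unity. Since $p-1>20$, Proposition \ref{prop:transfer} applies to every term of Proposition \ref{prop:frames}. The volumes are given by Proposition \ref{prop:Nie} for $\zeta=\pm1$, and by Proposition \ref{prop:W} for the other $\zeta$.
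\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $\sigma=1$ we have $\nu=p+1$ and
\[
\Psi_1(m,\zeta)=p^{m+1}+(-1)^m,\qquad \Phi_1(m,\eps)=p^{m+1}+(-1)^m-\eps\,(p+1)\,p^{m/2}.
\]
For $p\geq23$ the formula follows from Theorem \ref{thm:all} and \eqref{eq:ball} at $t=p+1$.

Let $3\leq p\leq19$. The elements of $G_X$ of order $1,2,3,4,6$ contribute \eqref{eq:small}. Any other order $n$ has $\varphi(n)\geq4$, and $n\mid p+1$ then forces $p\geq7$. Thus $\varphi(n)(p-1)\geq24$, so Proposition \ref{prop:transfer} still applies and gives the term $W_\zeta(p+1)$. The case $p=2$ is Example \ref{ex:2}.
\end{proof}

\section{The leading terms}\label{s:lead}

\begin{proof}[Proof of Theorem \ref{thm:lead}]
In Theorem \ref{thm}, the determinants of the lattices $N^g$ involve only primes up to $19$. If $W_\zeta\neq0$, then $\zeta^e=1$ for some $e$ in Table \ref{tab}. So the formula is a polynomial in $p$ on each residue class for the stated modulus.

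Let $v_m$ be twice the sum of the volumes $\vol(\gamma,1)$ in dimension $m$. Only $\gamma=1$ has $m=18$, and it has $\eps=1$. Thus
\[
\cN(p)=\sum_m v_m\,\frac{p^{m+1}+(-1)^m}{p+1}-v_{18}\,p^9+\sum_{\substack{\zeta^{p+1}=1\\ \zeta\neq\pm1}}W_\zeta(p+1)+O(p^8).
\]
We have
\[
\frac{p^{m+1}+(-1)^m}{p+1}=\frac{p-1}{p}\sum_{0\leq k\leq m/2}p^{m-2k}+O(1/p).
\]
By \eqref{eq:quadric}, the sum over $m$ is therefore $\frac{p-1}{p}\sum_{j\geq9}W_{1,j}(p+1)^j+O(p^8)$.

In \eqref{eq:Wj}, a given $\xi$ contributes only for $j\leq\dim C_\xi$. If $\xi\neq\pm1$, then $|\Lambda_\xi|\leq8$ and $\dim C_\xi\leq6$. Inspecting $\xi=\pm1$ leaves the following components of dimension at least $9$. The last column is obtained from \eqref{eq:Wj} by the residue theorem.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\hline
\text{order of }\zeta&\xi&\Lambda_\xi&\dim C_\xi&\int_{C_\xi}\lambda^{\dim C_\xi}\\
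\hline
1&1&\text{all weights}&18&v_{18}\\
1&-1&b\text{ even}&10&17\cdot31/(2^{22}\,3^7\,5^2\,7)\\
3,\ 6&1&a=6&9&809/(2^{18}\,3^{14}\,5^2\,11)\\
4&-1&b\equiv a/2\bmod2&9&61\cdot277/(2^{27}\,3^6\,7\cdot11)\\
\hline
\end{array}
\]
Up to $O(p^8)$, the first row gives $P(p)$. Since $c_1=114\lambda$ there, $P(p)=v_{18}(p^{18}+131p^{17}+\cdots)$. In the second row $c_1=62\lambda$, so the last entry is multiplied by
\[
\frac{p-1}{p}\bigl((p+1)^{10}+62(p+1)^9\bigr)=p^{10}+71p^9+O(p^8).
\]
The third row occurs for four values of $\zeta$ if $p\equiv2\bmod3$, and not at all otherwise. The fourth occurs for two values if $p\equiv3\bmod4$, and not at all otherwise. This gives the stated expansion with $v=v_{18}$.

Finally, for a Niemeier lattice the Euler factors in \eqref{eq:beta} are $(1-\ell^{-12})(1+\ell^{-10})(1-\ell^{-22})$. Proposition \ref{prop:Nie} and the mass formula in rank $24$ \cite[Ch.~16]{CS} then give
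\[
v_{18}=\frac{|B_{10}|}{10}\prod_{j=1}^{9}\frac{|B_{2j}|}{4j}
\]
in terms of Bernoulli numbers, which is the stated value.
\end{proof}

\begin{Remark}
The leading coefficient has been found in two independent ways, in Sections \ref{s:KN} and \ref{s:W}. Comparing them gives
\[
\frac1{4\pi}\int_\R\frac{x^2\,dx}{Q(0,x)}=\frac{|B_{10}|}{10}\prod_{j=1}^{9}\frac{|B_{2j}|}{4j}.
\]
Numerically both sides are $3.0625\ldots\times10^{-18}$, which checks the normalizations.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BL} D.~Bragg, M.~Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{CK} S.~Canning, B.~Kong, \emph{The Chow rings of moduli spaces of elliptic surfaces over $\PP^1$}, arXiv:2110.04928.

\bibitem{Ch} G.~Chenevier, \emph{The characteristic masses of Niemeier lattices}, J. Th\'eor. Nombres Bordeaux \textbf{32} (2020).

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

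\bibitem{ES} N.~D.~Elkies, M.~Sch\"utt, \emph{Genus 1 fibrations on the supersingular K3 surface in characteristic 2 with Artin invariant 1}, Asian J. Math. \textbf{19} (2015), arXiv:1207.1239.

\bibitem{FV} D.~Festi, D.~C.~Veniani, \emph{Counting elliptic fibrations on K3 surfaces}, arXiv:2102.09411.

\bibitem{vdG} G.~van der Geer, \emph{A stratification on the moduli of K3 surfaces in positive characteristic}, arXiv:1511.00345.

\bibitem{Gross} B.~H.~Gross, \emph{On the motive of a reductive group}, Invent. Math. \textbf{130} (1997).

\bibitem{Har} G.~Harder, \emph{A Gauss--Bonnet formula for discrete arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971).

\bibitem{HI} K.~Hashimoto, T.~Ibukiyama, \emph{On class numbers of positive definite binary quaternion hermitian forms}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980).

\bibitem{Jang} J.~Jang, \emph{The non-symplectic index of supersingular K3 surfaces}, arXiv:1702.02290.

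\bibitem{JK} L.~C.~Jeffrey, F.~C.~Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995).

\bibitem{KS} S.~Kond\=o, I.~Shimada, \emph{On a certain duality of N\'eron--Severi lattices of supersingular K3 surfaces}, Algebr. Geom. \textbf{1} (2014), arXiv:1212.0269.

\bibitem{Kot} R.~E.~Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. \textbf{127} (1988).

\bibitem{Mir} R.~Miranda, \emph{The moduli of Weierstrass fibrations over $\PP^1$}, Math. Ann. \textbf{255} (1981).

\bibitem{Mum} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).

\bibitem{NU} A.~Nagano, K.~Ueda, \emph{The ring of modular forms for the even unimodular lattice of signature $(2,18)$}, arXiv:2102.09224.

\bibitem{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

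\bibitem{Nishi} K.~Nishiyama, \emph{The Jacobian fibrations on some K3 surfaces and their Mordell--Weil groups}, Japan. J. Math. \textbf{22} (1996).

\bibitem{OO} Y.~Odaka, Y.~Oshima, \emph{Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type}, MSJ Memoirs \textbf{40} (2021), arXiv:1810.07685.

\bibitem{Ogus} A.~Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in: Arithmetic and geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983.

\bibitem{RS} A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983).

\bibitem{Sen} T.~Sengupta, \emph{Elliptic fibrations on supersingular K3 surface with Artin invariant 1 in characteristic 3}, arXiv:1204.6478.

\bibitem{Siegel} C.~L.~Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. \textbf{36} (1935).

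\bibitem{TY} Y.~Terakado, C.-F.~Yu, \emph{Mass formulas and the basic locus of unitary Shimura varieties}, arXiv:2210.04054.

\bibitem{Wang} H.~Wang, \emph{On the superspecial loci of orthogonal type Shimura varieties}, arXiv:1911.12283.

\bibitem{Weil} A.~Weil, \emph{Adeles and algebraic groups}, Progr. Math. \textbf{23}, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
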